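\documentclass[12pt,leqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Jacobians of discrete and open mappings]{A discrete and open Sobolev mapping whose Jacobian changes sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $n\geq 3$ and $1\leq p<n-1$ we construct a continuous, discrete and open mapping in $W^{1,p}_{\rm loc}(\R^n,\R^n)$ whose Jacobian equals $-1$ on a set of positive measure and is positive a.e.\ elsewhere. No such mapping exists for $p\geq n-1$. This solves a problem of Hencl. We also prove that for mappings that are at most $N$-to-one the critical exponent is the integer part of $Nn/(N+1)$.
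\end{abstract}

\maketitle

\section{Introduction}

If a continuous mapping $f:\R^n\supset\Omega\to\R^n$ is differentiable at $x$ and $J_f(x)=\det Df(x)\neq 0$, then the sign of $J_f(x)$ is the local degree of $f$ at $x$. A Sobolev mapping need not be differentiable anywhere, and the link between its Jacobian and its degree may break. In 2001 Haj\l{}asz asked whether the Jacobian of a Sobolev homeomorphism can \emph{change sign}, that is, whether both $\{J_f>0\}$ and $\{J_f<0\}$ can have positive measure; see \cite{GH}. The basic positive result was proved in \cite{HM}. Here $[x]$ is the integer part of $x$.

\begin{theorem}[Hencl--Mal\'y]
\label{HM}
Let $\Omega\subset\R^n$ be a domain and let $f\in W^{1,p}_{\rm loc}(\Omega,\R^n)$ be a sense preserving homeomorphism. If $p>[n/2]$, or if $n\leq 3$ and $p\geq 1$, then $J_f\geq 0$ a.e.
\end{theorem}

Some regularity is needed. By rearranging nested families of cubes, Goldstein and Haj\l{}asz \cite{GH} built a sense preserving, a.e.\ approximately differentiable homeomorphism that coincides with a reflection on a Cantor set of positive measure. Sobolev examples were found by Hencl and Vejnar \cite{HV} for $n\geq 4$, $p=1$, and by Campbell, Hencl and Tengvall \cite{CHT} for all $1\leq p<[n/2]$. Further results can be found in \cite{CDH,GH2,Petr}.

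The usual way to prove that a mapping is a homeomorphism is to show first that it is continuous, open and \emph{discrete} (preimages of points are discrete sets). We call such mappings \emph{branched covers}. A branched cover of a domain is either sense preserving or sense reversing, see \cite[Section~I.4]{Rickman}. Its \emph{multiplicity} is the supremum of the number of preimages of a point. The proof of Theorem~\ref{HM} rests on the invariance of the linking number, which fails for branched covers. This led Hencl to the following problem \cite[Open problem~11]{Hencl}.

\medskip
\noindent
{\sc Question~1.}
{\em Let $n\geq 3$ and $[n/2]<p\leq n-1$, or let $n=3$ and $1\leq p\leq 2$. Can the Jacobian of a $W^{1,p}$ branched cover of a domain in $\R^n$ change sign?}
\medskip

We answer this question for all $n$ and $p$. It turns out that the relevant exponent depends on the multiplicity. Let
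$$
p_N=\left[\frac{Nn}{N+1}\right],
\qquad
R(x_1,\ldots,x_n)=(x_1,\ldots,x_{n-1},-x_n).
$$
Thus $p_1=[n/2]$, and $p_N=n-1$ exactly when $N\geq n-1$. Our main result is the following.

\begin{theorem}
\label{main}
Let $n\geq 3$, $N\geq 2$, $1\leq p<p_N$ and $\eps\in(0,1)$. There are a Cantor set $C\subset(0,1)^n$ with $|C|>1-\eps$ and a sense preserving branched cover $f:\R^n\to\R^n$ such that
\begin{itemize}
\item[(a)] the multiplicity of $f$ is at most $N$,
\item[(b)] $f\in W^{1,p}_{\rm loc}(\R^n,\R^n)$, and $f$ is locally Lipschitz outside $C$,
\item[(c)] $f=R$ on $C$, and $J_f=-1$ a.e.\ in $C$,
\item[(d)] $J_f>0$ a.e.\ outside $C$.
\end{itemize}
\end{theorem}

The number $p_N$ cannot be replaced by a larger one.

\begin{theorem}
\label{rigid}
Let $\Omega\subset\R^n$, $n\geq 3$, be a domain and let $f\in W^{1,p}_{\rm loc}(\Omega,\R^n)$ be a sense preserving branched cover. Then $J_f\geq 0$ a.e.\ in each of the following cases:
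\begin{itemize}
\item[(a)] the multiplicity of $f$ is at most $N$ and $p>p_N$,
\item[(b)] $p\geq n-1$.
\end{itemize}
\end{theorem}

\begin{corollary}
The answer to Question~1 is yes if $p<n-1$ and no if $p=n-1$. For $n-2<p<n-1$ the least multiplicity of an example is $n-1$.
\end{corollary}

In particular, in $\R^3$ Theorem~\ref{HM} fails for two-to-one mappings for every $p<2$. One borderline case of the finer problem with prescribed multiplicity is not decided by our results.

\medskip
\noindent
{\sc Question~2.}
{\em Does Theorem~\ref{rigid}(a) hold for $p=p_N$ when $2\leq N<n-1$?}
\medskip

Our starting point is the idea of \cite{GH}: a rearrangement of nested cubes lets a sense preserving mapping agree with $R$ on a large Cantor set, and this alone fixes the Jacobian there. As in \cite{HV,CHT}, Sobolev regularity comes from controlling the mapping also on a low dimensional set that joins the pieces of the Cantor set. The new point is that multiplicity $N$ allows this set to have dimension $p_N-1$. We divide $\R^n$ into $N+1$ topological half-spaces whose boundaries almost contain the set, and we reflect each half-space in its own boundary.

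Several other ingredients have classical sources. Mapping cells onto their complements goes back to Alexander \cite{Alexander}. For $n=3$ and $N=2$ our partition is a form of the three-page presentation of knots and graphs, see \cite{Dynnikov}. We use the averaging argument of Federer and Fleming \cite{FF}, and singular retractions onto skeleta as in White \cite{White}. The proof of Theorem~\ref{rigid}(a) combines the blow-up of \cite{HM} with the transfer used by Berstein and Edmonds \cite{BE} to bound degrees by cup-lengths. The algebraic identity at its end is the Frobenius identity for transfers, studied by Buchstaber and Rees \cite{BR} and Gugnin \cite{Gugnin}. Theorem~\ref{rigid}(b) is a standard degree argument; its validity for homeomorphisms is mentioned in \cite{GH}.

Section~\ref{Basic} describes the topological model, and Section~\ref{Tools} contains the tools needed to control its derivative. Theorem~\ref{main} is proved in Section~\ref{Main}, Theorem~\ref{rigid}(a) in Section~\ref{Rigid}, and Theorem~\ref{rigid}(b) in the Appendix.

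A mapping $f$ is sense preserving (reversing) if $\deg(f,V,y)$ is positive (negative) whenever $V\Subset\Omega$ is open and $y\in f(V)\setminus f(\partial V)$. We write $|A|$ for the Lebesgue measure, $\HH^k$ for the Hausdorff measure, $\BB(r)$ for the open ball of radius $r$ about the origin, and $u_+=\max\{u,0\}$. Triangulations are locally finite, and PL means piecewise linear. Constants denoted by $c$ depend only on $n$, $N$ and $p$.

\section{Basic example}
\label{Basic}

Let $Q=[0,1]^n$ be the cube of generation $0$. In the interior of each cube of generation $j$ place $2^n$ disjoint congruent closed cubes of generation $j+1$, one in each of its dyadic subcubes. Let $C$ be the set of points that belong to cubes of all generations. If the gaps are thin enough, $|C|>1-\eps$. The first lemma is the rearrangement of cubes from \cite[Lemma~2.1]{GH}, with a different final position of the cubes.

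\begin{lemma}
\label{flat}
There is a homeomorphism $H$ of $\R^n$, PL outside $C$, such that $S=H(C)$ lies on the $x_1$-axis and $\HH^1(S)=0$.
\end{lemma}

\begin{proof}
We construct PL homeomorphisms $H_j$ that map each cube of generation $j$ onto a cube of edge at most $4^{-nj}$ centered on the axis. Let $H_0$ be a translation. Given $H_j$, each image cube contains in its interior $2^n$ disjoint PL balls, the images of the cubes of the next generation. By the disc theorem \cite[Theorem~3.34]{RS}, a PL homeomorphism of the image cube, fixed on its boundary, carries these balls onto any prescribed disjoint cubes in its interior. We choose them small and centered on the axis, and obtain $H_{j+1}$.

The mappings $H_j$ and $H_j^{-1}$ converge uniformly, so the limit $H$ is a homeomorphism. It equals $H_j$ outside the cubes of generation $j$, and $\HH^1(S)\leq 2^{nj}4^{-nj}$ for all $j$.
\end{proof}

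A set $W\subset\R^n$ is a \emph{topological half-space} if $T(W)=\{x_n\geq 0\}$ for a homeomorphism $T$ of $\R^n$. The associated \emph{reflection} $R_W=T^{-1}\circ R\circ T$ is sense reversing, fixes $\partial W$, and maps the interior of $W$ onto $\R^n\setminus W$.

\begin{lemma}
\label{base}
Let $W_0,\ldots,W_N$ be topological half-spaces with disjoint interiors that cover $\R^n$. The mapping $G$ equal to $R_{W_j}$ on $W_j$ is a sense reversing branched cover of multiplicity at most $N$. It is the identity on $Y=\bigcup_j\partial W_j$.
\end{lemma}

\begin{proof}
Two of the half-spaces can meet only at common boundary points, so $G$ is well defined and continuous. A point $y\notin Y$ has one preimage in each of the $N$ half-spaces that do not contain it. A point $y\in Y$ lies in at least two half-spaces. Its preimages are $y$ and one point in each of the remaining half-spaces.

Let $V$ be bounded and open, and let $Z$ be a component of $\R^n\setminus G(\partial V)$ that meets $G(V)$. The set $G^{-1}(Y)$ is nowhere dense, so $Z$ contains a point of $G(V)\setminus Y$. Near each preimage of that point $G$ is a sense reversing homeomorphism. Hence $\deg(G,V,\cdot)<0$ on $Z$, and in particular $Z\subset G(V)$. Since the fibers are finite, every $x$ has arbitrarily small neighborhoods $V$ with $G(x)\notin G(\partial V)$. Thus $G$ is open.
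\end{proof}

If $S\subset Y$, then $R\circ H^{-1}\circ G\circ H$ is sense preserving and equals $R$ on $C$. For $N=1$ and $G=R$ this is essentially the basic example of \cite{GH}. Our task is to choose the half-spaces so that the mapping can be made Sobolev.

\section{Tools}
\label{Tools}

We call a mapping \emph{regular} if it is Lipschitz and semialgebraic in a neighborhood of each point of its domain, and \emph{biregular} if it has a regular inverse. PL mappings are regular. Regularity is preserved by compositions, sums, products, maxima, minima and division by positive functions.

We use the following facts, see \cite[Chapters~2 and~9]{BCR}. Semialgebraic mappings send semialgebraic sets to semialgebraic sets and do not increase dimension. They are smooth outside a semialgebraic set of lower dimension, so a continuous one with bounded derivative is Lipschitz on convex sets. A nonempty semialgebraic set $E$ satisfies $\dim(\overline E\setminus E)<\dim E$. It is a finite disjoint union of smooth manifolds, called strata, that satisfy Whitney's condition (a): if points of one stratum converge to $y\in E$ and their tangent spaces converge, then the limit contains the tangent space at $y$ to the stratum of $y$.

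\begin{lemma}
\label{comp}
Let $F$ be regular in an open set $\Omega\subset\R^n$ and let $\Delta$ be a simplex. If $u_i\to u$ in $W^{1,p}(\Delta,\R^n)$, $1\leq p<\infty$, and all values lie in a compact subset of $\Omega$, then $F\circ u_i\to F\circ u$ in $W^{1,p}(\Delta)$.
\end{lemma}

\begin{proof}
Shrinking $\Omega$, we may assume that $F$ is semialgebraic and $L$-Lipschitz. Stratify its graph. All tangent spaces lie in the cone $\{(v,w):|w|\leq L|v|\}$. For a.e.\ $x$, the derivatives of $U_i=(u_i,F\circ u_i)$ and $U=(u,F\circ u)$ are tangent to the strata through $U_i(x)$ and $U(x)$. After passing to a subsequence, also $u_i(x)\to u(x)$ and $Du_i(x)\to Du(x)$ for a.e.\ $x$.

Fix such $x$ and a direction $e$. By condition (a), any limit point of $DU_i(x)e$ lies, together with $DU(x)e$, in a linear subspace of the cone. The two vectors have the same first component, so they are equal. Thus $D(F\circ u_i)\to D(F\circ u)$ a.e. Since $|D(F\circ u_i)|\leq L|Du_i|$, the convergence holds in $L^p$.
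\end{proof}

A positive regular function $\tau$ on an open set is \emph{sufficiently small} if $\tau+|D\tau|$ is below a suitable positive continuous function. PL functions with small values at the vertices show that such $\tau$ exist. In this way we can meet at once smallness conditions on a locally finite family of compact sets.

A triangulation of an open set $\Omega\subset\R^m$, $m\leq n$, is \emph{good} if each $m$-simplex $\sigma$ contains a ball of radius $c^{-1}\diam\sigma$, intersecting $m$-simplices have comparable diameters, and the vertices carry labels $0,\ldots,m$ that are distinct on each simplex. There are good triangulations with diameters below any given positive continuous function. Indeed, take a fine Whitney decomposition into dyadic cubes, triangulate the faces by coning from their centers, and label each center by the dimension of its face.

Given a set $\Sigma$ of vertices, let $\lambda$ be the sum of the barycentric coordinates of the vertices in $\Sigma$. A point $x\in\sigma$ with $0<\lambda(x)<1$ has unique \emph{join coordinates}
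$$
x=ry+(1-r)z,\qquad r=\lambda(x),\quad y,z\in\sigma,\quad \lambda(y)=1,\quad\lambda(z)=0.
$$
As functions of $x$ they satisfy
\begin{equation}
\label{join}
|Dr|\leq \frac{c}{\diam\sigma},\qquad |Dy|\leq \frac cr,\qquad |Dz|\leq \frac c{1-r}.
\end{equation}
If $\sigma$ has $l$ vertices in $\Sigma$, then $|\sigma\cap\{\lambda<r\}|\leq cr^l|\sigma|$, so
\begin{equation}
\label{int}
\int_\sigma\lambda^{-p}\leq c|\sigma|\qquad\text{if } p<l.
\end{equation}
Any positive weights $\omega_v$ on the vertices define a biregular homeomorphism of $\Omega$ that maps each simplex onto itself:
\begin{equation}
\label{Psi}
\Psi\Big(\sum_v b_v v\Big)=\frac{\sum_v\omega_vb_vv}{\sum_v\omega_vb_v}.
\end{equation}

From now on $n\geq 3$, points of $\R^n$ are written as $(x,t)\in\R^{n-1}\times\R$, and $\pi(x,t)=x$. We regard the set $S$ of Lemma~\ref{flat} also as a subset of $\R^{n-1}$ and of $\R^{n-2}$, and we put
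$$
B=\R^{n-1}\setminus S,\qquad \chi(u)=\min\{1,(2-|u|)_+\}.
$$
A function on $\R^m$, $m\in\{n-2,n-1\}$, is \emph{pinched} if it is continuous, zero on $S$ and regular outside $S$. Suppose that a compact set $A\subset\R^m\times\R$ meets $S\times\R$ only in $S$. Then the heights of the points of $A$ over $x$ tend to $0$ as $x\to S$. Hence there is a pinched function $a$, positive outside $S$, such that $|t|<a(x)$ on $A\setminus S$.

The next two lemmas produce the half-spaces that we need.

\begin{lemma}
\label{sep}
Let $d,k\geq 1$ and $d+k=n-1$. Take a good triangulation of $B$ with $\diam\sigma\leq\dist(\sigma,S)$, and a set $\Sigma$ of vertices for which $L=\{\lambda=1\}$ is bounded and $\dim L\leq d-1$. Let $E\subset\{\lambda>0\}$ and $Z\subset\{\lambda=0\}$ be closed in $B$, where $Z$ is bounded, locally semialgebraic in $B$, and $\dim Z\leq k-1$. Then there are an isotopy $g_\theta$, $0\leq\theta\leq 1$, of $\R^{n-1}$ and a nonzero linear function $\ell$ vanishing on $S$ such that
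\begin{itemize}
\item[(a)] $g_0=\id$, and $g_\theta=\id$ on $S$,
\item[(b)] $(x,\theta)\mapsto(g_\theta(x),\theta)$ is biregular on $B\times[0,1]$,
\item[(c)] $\ell\circ g_1>0$ on $E$ and $\ell\circ g_1<0$ on $Z$.
\end{itemize}
\end{lemma}

\begin{proof}
The sets $L$, $Z$ and $L\times Z$ have dimension at most $n-3$. Hence $L\times Z$, $L\times S$ and $Z\times S$ have zero $\HH^{n-2}$ measure. Consequently, for almost every direction in $\R^{n-1}$, no line in that direction meets two of the sets $L,Z,S$. Fix such a direction, not parallel to the $x_1$-axis. Choose linear coordinates $x=(x',u)\in\R^{n-2}\times\R$ in which it is the direction of $u$ and $S\subset\{u=0\}$. Let $\ell(x)=u$.

The sets $L\cup S$ and $Z\cup S$ are compact. Thus the projections $L',Z'$ of $L,Z$ are disjoint closed subsets of $\R^{n-2}\setminus S$, and $|u|<b(x')$ on $L\cup Z$ for a pinched function $b$ that is positive outside $S$. Multiplying $b$ by a PL function we find a pinched $\gamma$ with $|\gamma|\leq b$, $\gamma=-b$ on $L'$ and $\gamma=b$ on $Z'$. Then $L$ lies strictly above the graph of $\gamma$, and $Z$ strictly below it. Let
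$$
\Phi_\theta(x',u)=\Big(x',\,u-\theta\gamma(x')\Big(1-\frac{|u-\gamma(x')|}{3b(x')}\Big)_+\Big),
$$
and $\Phi_\theta(x',u)=(x',u)$ for $x'\in S$. The slope in $u$ is at least $2/3$, and $\Phi_\theta$ is the identity where $|u|\geq 4b(x')$. So $\Phi_\theta$ satisfies (a) and (b), and $\Phi_1$ maps the graph of $\gamma$ onto $\{u=0\}$.

Let $\Psi_\theta$ be given by \eqref{Psi} with weights $1+\theta M_v$ on $\Sigma$ and $1$ elsewhere. It fixes $Z$ and extends by the identity to $S$. On each compact set $E\cap\sigma$ we have $\lambda\circ\Psi_1\to 1$ uniformly as the numbers $M_v$, $v\in\Sigma\cap\sigma$, tend to infinity. Hence, for large $M_v$, the set $\Psi_1(E)$ lies above the graph of $\gamma$. Take $g_\theta=\Phi_\theta\circ\Psi_\theta$.
\end{proof}

A topological half-space $W$ is \emph{admissible} if the homeomorphism $T$ can be chosen to be the identity on $S$ and biregular outside $S$. Then $R_W$ is also the identity on $S$ and regular outside $S$.

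\begin{lemma}
\label{lens}
Let $h,w$ be pinched functions on $\R^{n-1}$. The sets $\{t\geq h(x)\}$ and $\{t\leq h(x)\}$ are admissible half-spaces. If $g_\theta,\ell$ are as in Lemma~\ref{sep} and, near each point of $B$, the function $w$ lies between two positive multiples of $(\ell\circ g_1)_+$, then
$$
W=\{(x,t):\ \ell(g_1(x))\geq 0,\ h(x)\leq t\leq h(x)+w(x)\}
$$
is an admissible half-space.
\end{lemma}

\begin{proof}
Take a pinched function $a\geq|h|+w$ that is positive on $B$. In the coordinates $(x,u)=(x,t/a(x))$ on $B\times\R$ consider the mapping
$$
(x,u)\mapsto(g_{\chi(u)}(x),u).
$$
It is the identity where $|t|\geq 2a(x)$, so it extends by the identity to a homeomorphism of $\R^n$ that is biregular outside $S$. It carries $W$ onto a set of the same form with $g_1=\id$.

Assume now that $g_1=\id$, and let $M=|h|+w+|\ell|+a$. On the vertical line over $x\in B$ use the homeomorphism that is the identity for $|t|\geq M$, sends $h$ to $0$ and $h+w$ to $\ell_+$, and is affine on the intervals in between. Since $w$ and $\ell_+$ are locally comparable, we obtain a homeomorphism of $\R^n$ that fixes $S$ and is biregular outside $S$. It maps $W$ onto the wedge $\{0\leq t\leq\ell(x)\}$. A PL homeomorphism in the two variables $(\ell,t)$, fixing the origin, opens the wedge to $\{t\geq 0\}$.

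The first assertion follows from the same vertical homeomorphism with $w$ and $\ell$ replaced by $0$.
\end{proof}

\section{Proof of Theorem~\ref{main}}
\label{Main}

Let $k=p_N-1$ and $d=n-p_N$. Thus $d$ is the least integer not smaller than $n/(N+1)$. Since $n\geq 3$ and $N\geq 2$,
\begin{equation}
\label{numbers}
d,k\geq 1,\qquad d+k=n-1,\qquad 2d\leq n\leq(N+1)d.
\end{equation}
We may assume that $k<p<k+1$.

The proof has two parts. In Section~\ref{first} we show that on a $k$-dimensional polyhedron the identity can be approximated by sense \emph{reversing} branched covers. In Section~\ref{second} we squeeze most of $Q\setminus C$ towards such a polyhedron.

\subsection{Constructing a branched cover close to the identity on a polyhedron}
\label{first}

\begin{proposition}
\label{approx}
Let $K$ be a bounded union of $k$-simplices $\Delta$ of a triangulation of $\R^n\setminus C$, and let $\eps_\Delta>0$. There is a sense reversing branched cover $F:\R^n\to\R^n$ of multiplicity at most $N$, equal to the identity on $C$ and regular outside $C$, such that
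$$
\|F-\id\|_{W^{1,p}(\Delta)}<\eps_\Delta\qquad\text{for all }\Delta\subset K.
$$
\end{proposition}

\begin{proof}
It suffices to obtain the bound $4\eps_\Delta$.

\medskip
\noindent
{\bf Step 1. General position.}
The assertion is invariant under conjugation by a homeomorphism of $\R^n$ that is PL outside $C$. Indeed, we subdivide $K$ so that the homeomorphism is affine on its simplices, decrease the numbers $\eps_\Delta$, and apply Lemma~\ref{comp} to the inverse. The lemma applies because convergence in $W^{1,p}(\Delta)$ is uniform for $p>k$. By Lemma~\ref{flat} we may therefore replace $C$ by $S$.

For the same reason we may move the vertices slightly. For a generic choice, the projections of any $n$ vertices are affinely independent in $\R^{n-1}$. Also $\pi(K)\cap S=\emptyset$ generically, because $k\leq n-2$ and $\HH^1(S)=0$, so almost every translate of $\pi(\Delta)$ misses $S$. As $K\cup S$ is compact, the sets $\pi(\Delta)$ form a locally finite family in $B$. Fix a pinched function $a$, positive on $B$, with
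$$
|t|<a(x)/2\qquad\text{on }K.
$$

Let $\DD$ be the union of the sets $\pi(\Delta)\cap\pi(\Delta')$ over all pairs for which $\pi$ is not injective on $\Delta\cup\Delta'$. Such a pair has more than $n$ vertices, so its projection spans $\R^{n-1}$. Hence $\DD$ is a closed polyhedron in $B$ with
$$
\dim\DD\leq 2k-(n-1)=k-d,
$$
and $\pi$ is injective on $K\setminus\pi^{-1}(\DD)$. In particular $\HH^k(K\cap\pi^{-1}(\DD))=0$. Given $\eta>0$, we can thus find a bounded open set $U$ with $\DD\subset U\subset B$ and
$$
\sum_\Delta\eps_\Delta^{-p}\,\HH^k(\Delta\cap\pi^{-1}(U))<\eta.
$$
The number $\eta=\eta(n,N,p)$ will be fixed in Step~3.

\medskip
\noindent
{\bf Step 2. Choosing a triangulation of $B$.}
By \eqref{numbers} the labels $0,\ldots,n-1$ can be divided into a set $I_0$ with $2d$ elements and sets $I_1,\ldots,I_{N-1}$ with at most $d$ elements each. For a good triangulation of $B$, let $\mu_j$ be the sum of the barycentric coordinates whose labels are \emph{not} in $I_j$. Call a vertex \emph{active} if it belongs to a simplex that meets $\DD$. We claim that there is a good triangulation such that
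\begin{itemize}
\item[(i)] $\diam\sigma\leq\min\{1,\dist(\sigma,S)\}$ and $\max_\sigma a<2\min_\sigma a$ for all simplices $\sigma$, and every simplex with an active vertex lies in $U$,
\item[(ii)] $\mu_0>0$ on $\DD$, and $\mu_j>0$ on $\pi(K)$ for $j\geq 1$,
\item[(iii)] $\displaystyle\sum_\Delta\eps_\Delta^{-p}\int_{\Delta\cap\pi^{-1}(U)}\sum_{j\geq 1}\mu_j(x)^{-p}\,d\HH^k\leq c\eta$.
\end{itemize}

Condition (i) holds for every sufficiently fine triangulation. Start from a much finer one. Let $\delta$ be affine on its simplices and equal, at each vertex, to the diameter of an adjacent $(n-1)$-simplex. Extended by zero to $S$, this function is $c$-Lipschitz. For $|\zeta|<1/(2c)$ the mapping $w\mapsto w+\delta(w)\zeta$ is $2$-bi-Lipschitz, and it carries our triangulation onto a good triangulation that satisfies (i). It sends $w$ to $x$ exactly when
\begin{equation}
\label{zeta}
\zeta=(x-w)/\delta(w).
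\end{equation}
We have $\dim\{\mu_0=0\}=2d-1$ and $\dim\{\mu_j=0\}\leq d-1$ for $j\geq 1$. Since
$$
(k-d)+(2d-1)=k+(d-1)=n-2,
$$
formula \eqref{zeta} shows that (ii) holds for almost every $\zeta\in\R^{n-1}$ in the above ball.

Now fix $x$. The points $w$ that occur in \eqref{zeta} lie in simplices of total volume at most $c\delta(x)^{n-1}$, and there the derivative of $w\mapsto\zeta$ is bounded by $c/\delta(x)$. For $j\geq 1$ the function $\mu_j$ involves at least $n-d>p$ vertices of each $(n-1)$-simplex. By \eqref{int}, the mean value of $\mu_j(x)^{-p}$ with respect to $\zeta$ is at most $c$. Fubini's theorem gives (iii) for a set of $\zeta$ of positive measure, and the claim follows.

\medskip
\noindent
{\bf Step 3. Pushing $K$ onto $N$ graphs.}
For $1\leq j\leq N-1$ let $\lambda_j$ be the sum of the barycentric coordinates of the active vertices with labels in $I_j$, and let $\Lambda=\sum_j\lambda_j$. Then $1-\lambda_j\geq\mu_j$, $\Lambda>0$ on $\DD$, and $\Lambda=0$ outside $U$.

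The projection is injective on the part of $K$ where $\Lambda(x)=0$, so there $t=\varphi(x)$ for some PL function $\varphi$ on $B$. The functions $t-\varphi$ and $\Lambda$ are PL on $K$. Comparing them at vertices we see that, on each $\Delta$, $|t-\varphi|$ is bounded by a multiple of $\Lambda$. Let
$$
s(x,t)=\nu(x)(t-\varphi(x)),
$$
where the positive regular function $\nu$ is so small that $|s|\leq\Lambda$ on $K$ and, for every $(n-1)$-simplex $\sigma$,
\begin{equation}
\label{s}
|s|\leq\frac14,\quad \operatorname{Lip}s\leq\frac1{4\diam\sigma}
\qquad\text{on }\sigma\times\{|t|\leq 2\max_\sigma a\}.
\end{equation}
Define
$$
\alpha_j=\sum_{i<j}\lambda_i-\sum_{i\geq j}\lambda_i,\qquad j=1,\ldots,N.
$$
Then $-\Lambda=\alpha_1\leq\ldots\leq\alpha_N=\Lambda$. Every point of $K$ lies on one of the graphs $\{s=\alpha_j\}$ or in one of the disjoint open sets
$$
P_j=\{\alpha_j<s<\alpha_{j+1}\}=\{|s-A_j|<\lambda_j\},
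\qquad
A_j=\sum_{i<j}\lambda_i-\sum_{i>j}\lambda_i .
$$
We will push $K$ out of these sets horizontally.

Fix $j$ and use the join coordinates $x=ry+(1-r)z$ associated with $\lambda_j$. Note that $A_j(x)=(1-r)A_j(z)$. For fixed $y,z$ and $|t|\leq 2a(y)$, the point $(x,t)$ belongs to $P_j$ if and only if
$$
\Gamma(r):=\frac r{1-r}-\Big|\frac{s(x,t)}{1-r}-A_j(z)\Big|>0.
$$
By \eqref{s},
$$
\Gamma'\geq\frac{1-|s|-|\partial_rs|}{(1-r)^2}\geq\frac12,
\qquad
\Gamma(0)\leq 0<\Gamma(2/3).
$$
Thus $\Gamma$ has a unique zero $r_0=r_0(y,z,t)\in[0,2/3)$, and $P_j$ is given by $r>r_0$. Comparing the functions $\Gamma$ for $(y,z,t)$ and $(y',z',t')$ at the point $r_0$, we get
$$
|r_0-r_0'|\leq \frac{c}{\diam\sigma}\big(r_0|y-y'|+|z-z'|+|t-t'|\big).
$$
In view of \eqref{join}, $|Dr_0|\leq c/((1-r)\diam\sigma)$ in $P_j$. Let
$$
q(x,t)=(r_0y+(1-r_0)z,\,t)\quad\text{in }P_j,
\qquad q=\id\quad\text{outside }\bigcup_jP_j.
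$$
Then $|Dq|\leq c/(1-r)\leq c/\mu_j$ in $P_j$. The displacement is at most $(r-r_0)\diam\sigma$, so $q$ is continuous, and hence regular, in the neighborhood $\{|t|<a/2,\ \max_j\lambda_j<1\}$ of $K$. It is the identity outside $\pi^{-1}(U)$. By (iii) we can fix $\eta$ so that
\begin{equation}
\label{q}
\|q-\id\|_{W^{1,p}(\Delta)}<\eps_\Delta\qquad\text{for all }\Delta.
\end{equation}

Next we approximate $q$ on $K$ by homeomorphisms of $\R^n$. Let $\tau:B\to(0,1)$ be regular. At the points of $P_j$ with $r<1$ and $|t|<2a(y)$ put
$$
\kappa=1-(1-\tau(y))\chi(t/a(y)),
\qquad
r'=\max\Big\{r_0+\kappa(r-r_0),\ 1-\frac{1-r}\kappa\Big\},
$$
and $q_\tau(x,t)=(r'y+(1-r')z,t)$. At all other points of $\R^n$ let $q_\tau=\id$. The function $r\mapsto r'$ is an increasing homeomorphism of $[r_0,1]$, and it is the identity when $\kappa=1$. Hence $q_\tau$ is continuous on $B\times\R$ and maps each $\sigma\times\{t\}$ bijectively onto itself. By (i) it is a homeomorphism of $\R^n$, equal to the identity where $|t|\geq 4a(x)$.

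The first term in the maximum is the larger one exactly when $(1-r)(1+\kappa)\geq\kappa(1-r_0)$. In that case $1-r\geq\kappa/6$ and
\begin{equation}
\label{qtau}
q_\tau=q+\kappa(\id-q).
\end{equation}
In the other case $r\geq 1/2$ and $q_\tau=(y+(x-y)/\kappa,t)$. Both expressions have bounded derivatives over each $\sigma$; in \eqref{qtau} the factor $1/r$ in $D\kappa$ is compensated by $|\id-q|\leq r\diam\sigma$. Thus $q_\tau$ is regular outside $S$. Near a simplex $\Delta$ we have $\kappa=\tau(y)$, and $1-r$ is bounded away from zero. So \eqref{qtau} applies there for small $\tau$, and
\begin{equation}
\label{qconv}
q_\tau\to q\quad\text{in }W^{1,p}(\Delta)
\end{equation}
as $\tau+|D\tau|\to 0$ on the simplices that meet $\pi(\Delta)$.

\medskip
\noindent
{\bf Step 4. Turning the layers between the graphs into half-spaces.}
Let $t_j$ be the function $\varphi+\alpha_j/\nu$ truncated to $[-a,a]$, and let $w_j=t_{j+1}-t_j\geq 0$. These functions are pinched, and $w_j=0$ where $\lambda_j=0$. The set $K'=q(K)$ lies in $\{|t|<a\}$, and hence in the union of the graphs of $t_1,\ldots,t_N$. It is locally semialgebraic in $B\times\R$, its dimension is at most $k$, and $K'\cup S$ is compact.

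For $1\leq j\leq N-1$ let $K_j$ be the closure of $K'\cap\{t>t_j\}$ in $B\times\R$. We have $t\geq t_{j+1}$ on $K_j$. Let
$$
Z_j=\pi\big(K_j\cap\{t=t_j\}\big).
$$
This is the projection of the points added by taking the closure, so $\dim Z_j\leq k-1$. At these points $t_j=t_{j+1}\in(-a,a)$, so $\lambda_j=0$ on $Z_j$.

Let $m_j=\min\{(t-t_j)_+,w_j\}$ and let $\xi$ be a positive regular function on $B$. The derivative of $\min\{\xi,m_j\}\circ q$ on $\Delta$ equals that of $\xi\circ q$ a.e.\ where $m_j\circ q\geq\xi\circ q$, and it vanishes a.e.\ where $m_j\circ q=0$. It is bounded on the remaining set, whose measure tends to zero with $\xi$. So we can fix $\xi\leq a/(4N)$ so small that
$$
\sum_j\|\min\{\xi,m_j\}\circ q\|_{W^{1,p}(\Delta)}<\eps_\Delta/2\qquad\text{for all }\Delta.
$$

Apply Lemma~\ref{sep} with $\lambda=\lambda_j$, $E=\{x\in B:w_j\geq\xi\}$ and $Z=Z_j$. With the resulting $g_1$ and $\ell$, which depend on $j$, put
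$$
\beta_j=(\ell\circ g_1)_+,\qquad O_j=\{\ell\circ g_1\geq 0\}.
$$
The closed set $O_j$ misses $Z_j$. Hence there is a positive regular function $e_j$ on $B$ such that $t\geq t_j+e_j$ on $K_j\cap\pi^{-1}(O_j)$. Let $\psi_j=\min\{1,(t-t_j)_+/e_j\}$. Choose a positive regular function $\xi'$ so small that $\xi'\beta_j\leq a/(4N)$ and
$$
\sum_j\|(\xi'\beta_j\psi_j)\circ q\|_{W^{1,p}(\Delta)}<\eps_\Delta/2\qquad\text{for all }\Delta.
$$
For a regular $\tau:B\to[0,1)$ define
$$
V_\tau(x,t)=\Big(x,\ t+\chi(t/a)\sum_{j=1}^{N-1}\big(\xi'\beta_j\psi_j-(1-\tau)\min\{\xi,m_j\}\big)\Big),
$$
and $V_\tau=\id$ on $S\times\R$. By our choices,
\begin{equation}
\label{V}
\|V_0\circ q-q\|_{W^{1,p}(\Delta)}<\eps_\Delta .
\end{equation}
The intervals $(t_j,t_{j+1})$ are disjoint and lie in $[-a,a]$, and the sum in the formula is at most $a/2$ in absolute value. So the slope of $V_\tau$ in $t$ is at least $\min\{\tau,1/2\}$. If $\tau>0$, then $V_\tau$ is a homeomorphism of $\R^n$, regular outside $S$ and equal to the identity where $|t|\geq 2a$.

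Consider the pinched functions
$$
h_j=t_j+\sum_{i<j}\big(\xi'\beta_i-\min\{\xi,w_i\}\big),\qquad j=1,\ldots,N.
$$
Let $(x,t)\in K'$ and let $j$ be the least index with $t=t_j(x)$. For $i<j$ the point belongs to $K_i$, so $m_i=w_i$ and $\beta_i\psi_i=\beta_i$ there. For $i\geq j$ we have $m_i=\psi_i=0$. Therefore
\begin{equation}
\label{graphs}
V_0(x,t)=(x,h_j(x)).
\end{equation}
Moreover,
$$
h_{j+1}-h_j=(w_j-\xi)_++\xi'\beta_j .
$$
This function is locally comparable with $\beta_j$ in $B$, since $\beta_j>0$ on the relatively closed set $\{w_j\geq\xi\}$. By Lemma~\ref{lens}, the sets $W_0=\{t\leq h_1\}$, $W_N=\{t\geq h_N\}$ and
$$
W_j=\{x\in O_j,\ h_j\leq t\leq h_{j+1}\},\qquad 1\leq j\leq N-1,
$$
are admissible half-spaces. They cover $\R^n$, their interiors are disjoint, and the union of their boundaries is the union of the graphs of $h_1,\ldots,h_N$.

\medskip
\noindent
{\bf Step 5. Reflecting the half-spaces.}
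Let $G$ be the branched cover given by Lemma~\ref{base} for $W_0,\ldots,W_N$. It is the identity on $S$ and regular outside $S$. By \eqref{graphs}, $G\circ V_0\circ q=V_0\circ q$ on $K$. By Lemma~\ref{comp}, for a sufficiently small $\tau>0$,
$$
\|G\circ V_\tau\circ q-V_0\circ q\|_{W^{1,p}(\Delta)}<\eps_\Delta\qquad\text{for all }\Delta.
$$
Fix $\tau$. By \eqref{qconv} and Lemma~\ref{comp} applied to $G\circ V_\tau$, for a sufficiently small $\tau'>0$ the mapping
$$
F=G\circ V_\tau\circ q_{\tau'}
$$
is within $\eps_\Delta$ of $G\circ V_\tau\circ q$ in each $W^{1,p}(\Delta)$. Together with \eqref{q} and \eqref{V} this gives $\|F-\id\|_{W^{1,p}(\Delta)}<4\eps_\Delta$. The homeomorphisms $V_\tau$ and $q_{\tau'}$ are sense preserving, fix $S$ and are regular outside $S$, so $F$ has all the required properties.
\end{proof}

\subsection{Constructing $f$}
\label{second}
Here $x$ again denotes a point of $\R^n$. Take a good triangulation of $\R^n\setminus C$ with $\diam\sigma\leq\min\{1,\dist(\sigma,C)\}$. Let $\Sigma$ be the set of vertices with labels $0,\ldots,k$, and let $\rho(x)=y$ in the corresponding join coordinates. Thus $\rho$ maps almost all of each $n$-simplex $\sigma$ into one of its $k$-dimensional faces, $\Delta_\sigma$. Let $K$ be the union of the faces $\Delta_\sigma$ over all $\sigma$ that meet $Q$.

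Since $p<k+1$, \eqref{join} and \eqref{int} give
\begin{equation}
\label{rho}
\int_\sigma|D\rho|^p\leq c|\sigma|.
\end{equation}
The volume element in $\sigma$ is a multiple of $r^k(1-r)^d\,dr\,dy\,dz$. Hence, for Lipschitz $u$, the norm $\|u\circ\rho\|_{W^{1,p}(\sigma)}$ is bounded by $\|u\|_{W^{1,p}(\Delta_\sigma)}$ times a constant depending on $\sigma$. By Proposition~\ref{approx} we can therefore choose $F$ so that $F\circ\rho-\rho$ is as small as we wish in $W^{1,p}(\sigma)$, for every $\sigma$ that meets $Q$.

Let $\Psi$ be given by \eqref{Psi} with weights $1$ on $\Sigma$ and $\omega_v\in(0,1]$ elsewhere. Extended by the identity to $C$, it is a sense preserving homeomorphism of $\R^n$. We have $|D\Psi|\leq c/r$. As the weights $\omega_v$, $v\in\sigma\setminus\Sigma$, tend to zero, $\Psi\to\rho$ and $D\Psi\to D\rho$ in the interior of $\sigma$, so $\Psi\to\rho$ in $W^{1,p}(\sigma)$. By Lemma~\ref{comp}, we can choose first $F$ and then the weights so that
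\begin{equation}
\label{last}
\|F\circ\Psi-\rho\|^p_{W^{1,p}(\sigma)}\leq|\sigma|(\diam\sigma)^p
\qquad\text{whenever }\sigma\cap Q\neq\emptyset.
\end{equation}
We define
$$
f=R\circ F\circ\Psi.
$$
This is a sense preserving branched cover of multiplicity at most $N$. It equals $R$ on $C$ and is regular outside $C$.

Let $u=F\circ\Psi-\id$. Since $|\rho(x)-x|\leq\diam\sigma\leq\dist(x,C)$ on $\sigma$, summing \eqref{rho} and \eqref{last} yields
$$
\int_{Q\setminus C}\Big(|Du|^p+\frac{|u|^p}{\dist(x,C)^p}\Big)\,dx<\infty.
$$
Let $\zeta_i=\min\{1,(i\dist(x,C)-1)_+\}$. The mappings $\zeta_iu$ are Lipschitz on $Q$ and converge uniformly to $u$. We have $|D\zeta_i|\leq 2/\dist(x,C)$, and $D\zeta_i$ is supported in $\{1/i\leq\dist(x,C)\leq 2/i\}$. By dominated convergence, $D(\zeta_iu)$ converges in $L^p(Q)$ to the function equal to $Du$ outside $C$ and to $0$ on $C$. Thus $u\in W^{1,p}((0,1)^n)$ and $Du=0$ a.e.\ in $C$, which proves (b) and (c).

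Finally, $f$ is smooth on an open, locally semialgebraic subset of $\R^n\setminus C$ of full measure. There $J_f\geq 0$, because $f$ is sense preserving. The zero set of $J_f$ is locally semialgebraic, and it has empty interior because the fibers of $f$ are finite. So it has measure zero, which proves (d). \qed

\section{Proof of Theorem~\ref{rigid}(a)}
\label{Rigid}

Let $e=n-1-p_N=[(n-1)/(N+1)]$. If $e=0$, part (b) applies, so we assume that $e\geq 1$. Note that $Ne\leq p_N$. We use \v Cech cohomology with real coefficients and the following fact \cite[Theorem~II.19.2]{Bredon}. If a finite group acts on a locally compact metrizable space, then the quotient map induces an isomorphism of the cohomology of the quotient onto the invariant part of the cohomology of the space. The same is true for cohomology with compact supports.

\medskip
\noindent
{\bf Step 1. Blow-up.}
The product of $N$ spheres of dimension $e$ embeds in $\R^{Ne+1}\subset\R^n$ as a polyhedron $T$. There are classes $u_1,\ldots,u_N\in H^e(T)$ with nonzero product. By Alexander duality, each $u_i$ is given by the linking number with a PL cycle of dimension $n-1-e=p_N$ in $\R^n\setminus T$. Let $A$ be the union of the supports of these cycles. Then $u_i$ is the restriction of a class in $H^e(\R^n\setminus A)$, which we also denote by $u_i$. After scaling, for some $\delta>0$ the closed $\delta$-neighborhoods of $T$ and $A$ are disjoint and lie in $\BB(1)$.

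Suppose that $J_f<0$ on a set of positive measure. For almost every point $x_0$ of this set, the sense reversing branched covers
$$
g_r(x)=Df(x_0)^{-1}\,\frac{f(x_0+rx)-f(x_0)}r
$$
converge to the identity in $W^{1,p}(\BB(3))$ as $r\to 0$, see \cite[Section~6.1]{EG}. Since $p>\dim(T\cup A)$, Fubini's theorem and Morrey's inequality give a sequence $r_i\to 0$ along which the convergence is uniform on $(T\cup A)+z$ for almost every $z\in\BB(1)$. We replace $T$ and $A$ by such translates.

The point $x_0$ has a connected neighborhood that $f$ maps properly onto a ball centered at $f(x_0)$. The degree $M$ of this restriction equals its multiplicity, and the local indices add up to $M$ in every fiber \cite[Section~I.4]{Rickman}. Taking $g=g_{r_i}$ with large $i$, we obtain a proper branched cover $g:U\to V$ of degree $-M$, $1\leq M\leq N$. Here $U$ is a domain, $V$ is an open ellipsoid, both contain $\BB(3)$, and
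\begin{equation}
\label{close}
|g(x)-x|<\delta\qquad\text{on }T\cup A.
\end{equation}
Let $O$ be the open $\delta$-neighborhood of $T$, and $A'$ the closed $\delta$-neighborhood of $A$. Then $g^{-1}(O)\cap A=\emptyset$.

\medskip
\noindent
{\bf Step 2. The transfer.}
Let $X\subset U^M$ be the set of $M$-tuples that list a fiber of $g$, each point being repeated according to the absolute value of its local index. By the local constancy of the degree, $X$ is closed in $U^M$. Let $P_j:X\to U$ be the coordinate projections and let $P=g\circ P_j$, which does not depend on $j$. These mappings are proper and surjective. The mapping $P$ identifies $V$ with the quotient of $X$ by all permutations of the coordinates, and $P_1$ identifies $U$ with the quotient by the permutations that fix the first one.

We claim that for $u\in H^l(\R^n\setminus A)$, $0<l<n$,
\begin{equation}
\label{transfer}
\sum_{j=1}^MP_j^*u=-P^*u\qquad\text{in }H^l(P^{-1}(O)).
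\end{equation}
The left hand side is invariant, so it equals $P^*v$ for some $v\in H^l(O)$. Let $w\in H^{n-l}_c(O)$. The class $u\smile g^*w$, extended by zero to $U$, equals $g^*\zeta$ for some $\zeta\in H^n_c(V)$, since $g$ has nonzero degree. In $H^n_c(X)$ we have
$$
P^*(v\smile w)=\sum_jP_j^*(u\smile g^*w)=MP^*\zeta,
$$
and hence
\begin{equation}
\label{pair}
\int v\smile w=M\int\zeta=-\int u\smile g^*w.
\end{equation}

As $H^{n-l}_c(V)=0$, the image of $w$ in $H_c^{n-l}(V\setminus A')$ is the coboundary of some $\omega\in H^{n-l-1}(A')$. By naturality, the images of $w$ and $g^*w$ in $H^{n-l}_c(\R^n\setminus A)$ are the coboundaries of $\omega|_A$ and $(g|_A)^*\omega$. By \eqref{close}, $g|_A$ is homotopic to the inclusion within $A'$, so the two images coincide. The right hand side of \eqref{pair} is therefore $-\int u\smile w$. Poincar\'e duality in $O$ gives $v=-u$, which proves \eqref{transfer}.

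By \eqref{close}, $g|_T$ is homotopic to the inclusion within $O$. Hence $P^*u=P_1^*u$ on $X_T=P_1^{-1}(T)$, and \eqref{transfer} becomes
\begin{equation}
\label{minus2}
\sum_{j=2}^MP_j^*u=-2P_1^*u\qquad\text{in }H^l(X_T).
\end{equation}

\medskip
\noindent
{\bf Step 3. Counting.}
For $\phi:\{1,\ldots,N\}\to\{2,\ldots,M\}$ let
$$
u_\phi=P_{\phi(1)}^*u_1\smile\ldots\smile P_{\phi(N)}^*u_N\in H^{Ne}(X_T).
$$
Since $M\leq N$, no $\phi$ is injective. So the group of permutations $\gamma$ of $\{1,\ldots,N\}$ with $\phi\circ\gamma=\phi$ contains a transposition, and the signs of its elements add up to zero. Thus
$$
\sum_\gamma\sgn\gamma\sum_{\phi\circ\gamma=\phi}u_\phi=0.
$$
The inner sum runs over the functions $\phi$ that are constant on the cycles of $\gamma$. Group the factors of $u_\phi$ by cycles, apply \eqref{minus2} to the product of the classes $u_i$ in each cycle, and restore the original order. The two reorderings produce the same sign. If $\gamma$ has $m(\gamma)$ cycles, the inner sum is thus $(-2)^{m(\gamma)}P_1^*(u_1\smile\ldots\smile u_N)$. As $\sgn\gamma=(-1)^{N-m(\gamma)}$, we obtain
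$$
\Big(\sum_\gamma 2^{m(\gamma)}\Big)P_1^*(u_1\smile\ldots\smile u_N)=0.
$$
But $T$ is the quotient of $X_T$ by a finite group, so $P_1^*$ is injective on $H^*(T)$. This contradicts the choice of $u_1,\ldots,u_N$. \qed

\section{Appendix}

Here we prove Theorem~\ref{rigid}(b). The lemma below is a form of the well known boundary formula for the degree in $W^{1,n-1}$, compare \cite{CDL}. Let
$$
\omega=\arctan(y_1)\,dy_2\wedge\ldots\wedge dy_n,
\qquad
d\omega=\frac{dy_1\wedge\ldots\wedge dy_n}{1+y_1^2}.
$$
The coefficient of $\omega$ is bounded and continuous. Hence, for a ball $\BB$, the functional $g\mapsto\int_{\partial\BB}g^*\omega$ is continuous on $W^{1,n-1}(\partial\BB,\R^n)$.

\begin{lemma}
\label{deg}
Let $g:\overline\BB\to\R^n$ be continuous, with $g|_{\partial\BB}\in W^{1,n-1}$ and $|g(\partial\BB)|=0$. Then
$$
\int_{\partial\BB}g^*\omega=\int_{\R^n}\deg(g,\BB,\cdot)\,d\omega.
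$$
\end{lemma}

\begin{proof}
Take smooth mappings $g_i$ of $\overline\BB$ that converge to $g$ on $\partial\BB$, uniformly and in $W^{1,n-1}(\partial\BB)$. Let $d_i=\deg(g_i,\BB,\cdot)$. By Stokes' theorem the formula holds for $g_i$ and for every smooth $(n-1)$-form in place of $\omega$. It follows that the total variation of $d_i$ is at most $c\int_{\partial\BB}|Dg_i|^{n-1}$, where $Dg_i$ is the tangential derivative. By the Sobolev inequality the functions $d_i$ are bounded in $L^{n/(n-1)}$. They vanish outside a fixed ball and converge to $\deg(g,\BB,\cdot)$ outside the null set $g(\partial\BB)$. Hence they converge in $L^1$, and we can pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}(b)]
For almost every $x_0$ the mappings $f_r(x)=(f(x_0+rx)-f(x_0))/r$ converge to $L=Df(x_0)$ in $W^{1,n-1}(\BB(2))$. Along a sequence $r_i\to 0$ they converge in $W^{1,n-1}(\partial\BB(s))$ for almost every $s\in(1,2)$. Since $f$ is discrete, for each $i$ a given point belongs to $f_{r_i}(\partial\BB(s))$ for only finitely many $s$. By Fubini's theorem, $|f_{r_i}(\partial\BB(s))|=0$ for almost every $s$ and all $i$. Fix $s$ with both properties. The degrees of $f_{r_i}$ are nonnegative, so Lemma~\ref{deg} gives
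$$
0\leq\lim_{i\to\infty}\int_{\partial\BB(s)}f_{r_i}^*\omega
=\int_{\partial\BB(s)}L^*\omega
=J_f(x_0)\int_{\BB(s)}\frac{dx}{1+(Lx)_1^2}.
$$
Thus $J_f(x_0)\geq 0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alexander} J.~W. Alexander, Note on Riemann spaces, \emph{Bull. Amer. Math. Soc.} 26 (1920), 370--372.

\bibitem{BE} I. Berstein, A.~L. Edmonds, The degree and branch set of a branched covering, \emph{Invent. Math.} 45 (1978), 213--220.

\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem{Bredon} G.~E. Bredon, \emph{Sheaf theory}, 2nd ed., Springer, 1997.

\bibitem{BR} V.~M. Buchstaber, E.~G. Rees, Frobenius $n$-homomorphisms, transfers and branched coverings, arXiv:math/0608120.

\bibitem{CDH} D. Campbell, L. D'Onofrio, S. Hencl, A sense preserving Sobolev homeomorphism with negative Jacobian almost everywhere, arXiv:2003.03214.

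\bibitem{CHT} D. Campbell, S. Hencl, V. Tengvall, Approximation of $W^{1,p}$ Sobolev homeomorphism by diffeomorphisms and the signs of the Jacobian, \emph{Adv. Math.} 331 (2018), 748--829.

\bibitem{CDL} S. Conti, C. De Lellis, Some remarks on the theory of elasticity for compressible Neohookean materials, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 2 (2003), 521--549.

\bibitem{Dynnikov} I.~A. Dynnikov, Three-page approach to knot theory. Encoding and local moves, \emph{Funct. Anal. Appl.} 33 (1999), 260--269.

\bibitem{EG} L.~C. Evans, R.~F. Gariepy, \emph{Measure theory and fine properties of functions}, CRC Press, 1992.

\bibitem{FF} H. Federer, W.~H. Fleming, Normal and integral currents, \emph{Ann. of Math.} 72 (1960), 458--520.

\bibitem{GH} P. Goldstein, P. Haj\l{}asz, A measure and orientation preserving homeomorphism with approximate Jacobian equal $-1$ almost everywhere, arXiv:1510.05575.

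\bibitem{GH2} P. Goldstein, P. Haj\l{}asz, Jacobians of $W^{1,p}$ homeomorphisms, case $p=[n/2]$, arXiv:1812.11888.

\bibitem{Gugnin} D.~V. Gugnin, Topological applications of graded Frobenius $n$-homomorphisms, \emph{Trans. Moscow Math. Soc.} 72 (2011).

\bibitem{Hencl} S. Hencl, Ball--Evans approximation problem: recent progress and open problems, arXiv:2502.01336.

\bibitem{HM} S. Hencl, J. Mal\'y, Jacobians of Sobolev homeomorphisms, \emph{Calc. Var. Partial Differential Equations} 38 (2010), 233--242.

\bibitem{HV} S. Hencl, B. Vejnar, Sobolev homeomorphism that cannot be approximated by diffeomorphisms in $W^{1,1}$, \emph{Arch. Ration. Mech. Anal.} 219 (2016), 183--202.

\bibitem{Petr} J. Petr, Jacobians of BV homeomorphisms and their weak-* limits, arXiv:2609.11502.

\bibitem{Rickman} S. Rickman, \emph{Quasiregular mappings}, Springer, 1993.

\bibitem{RS} C.~P. Rourke, B.~J. Sanderson, \emph{Introduction to piecewise-linear topology}, Springer, 1972.

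\bibitem{White} B. White, Homotopy classes in Sobolev spaces and the existence of energy minimizing maps, \emph{Acta Math.} 160 (1988), 1--17.

\end{thebibliography}

\end{document}
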